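\documentclass[amsmath,10pt,onecolumn,pre,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ts}{\mathrm{ts}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}
\title{Dynamic phase transitions in arbitrary periodic driven kinetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-size limit of the entropy production statistics of any
periodic kinetic network, in any dimension, with any local defect. In one and
two dimensions, lengthening the lifetime of a single state by any amount causes
a dynamic phase transition in every network that violates detailed balance. In
higher dimensions a single state has a threshold, but arbitrarily weak disorder
in the lifetimes still produces a singularity. When the network carries a net
current, defect-induced transitions are generically first order. On all
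pseudo-one-dimensional rings these transitions are rounded by one scaling
function, which we derive. On a ring of $N$ cells the localized phase has weight
$1/\ln N$ at the limiting transition point, and weight $2/3$ where the entropy
production fluctuates most.
\end{abstract}
\maketitle

The rare fluctuations of a driven system can be organized very differently from
its typical behavior. Large deviation theory describes such changes of
organization as dynamic phase transitions, that is, as singularities of a scaled
cumulant generating function~\cite{Touchette2009,Bodineau2005,Garrahan2007}.
Vaikuntanathan, Gingrich, and Geissler showed that a single particle is enough
to produce one~\cite{VGG}. They treated a biased ring with one heterogeneous link
by an expansion in $1/N$, and found a cusp that separates circulating
trajectories from trajectories bound to the link. They found the same behavior
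in a ring of triangles, and conjectured that it extends to general
pseudo-one-dimensional networks. Later work allowed unequal rates on the link,
which can remove the cusp~\cite{GVG}, restated the conjecture for proofreading
networks~\cite{MV2016}, and related localization at interfaces to winding
numbers~\cite{MV2017}. Similar transitions occur for Brownian occupation
times~\cite{Nyawo2016,Kanazawa2024}, for partial currents on the square
lattice~\cite{Gutierrez2021}, and for walks on certain
graphs~\cite{Carugno2023,Stuhrmann2023}. The underlying competition between drift
and binding also appears in the Hatano--Nelson model, whose point impurity has
been solved on finite rings~\cite{Hatano1997,Liu2021}. These solutions concern
particular models. In this paper we allow any unit cell, any local defect, and
any dimension. We prove the conjecture of Ref.~\cite{VGG} in the form of a
necessary and sufficient condition, determine the generic order of the
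transition, derive its universal finite-size form on rings, and show that a
singularity persists under random disorder.

We consider a cell of $m$ states repeated on the lattice $\mathbb{Z}^d$. A state
$u$ lies in cell $n_u$, at position $\bar u$ within that cell. Hops from $u$ to
$w$ occur with rates $k_{uw}$ that are periodic and of finite range. We require
that every link can be crossed in both directions and that the infinite network
is connected. This is the translationally symmetric (ts) network. A
\emph{defect} is any change of finitely many links, including their addition or
removal, that respects these two requirements. The finite system has $N^d$
cells, periodic boundaries, and one defect. The ring and triangle networks of
Ref.~\cite{VGG} are examples with $d=1$.

A trajectory of duration $\tau$ produces the entropy
$\omega=\sum_{\text{hops}}\ln(k_{uw}/k_{wu})$, at the rate $\sigma=\omega/\tau$.
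Write $\mu[A]$ for the largest real eigenvalue of a matrix $A$ with nonnegative
off-diagonal elements. Then~\cite{Lebowitz1999}
\begin{equation}
\psi_N(\lambda)=\lim_{\tau\to\infty}\frac1\tau\ln\langle e^{-\lambda\omega}\rangle
=\mu[\W(\lambda)],\qquad
\W_{uw}=k_{uw}^{1-\lambda}k_{wu}^{\lambda},\qquad \W_{uu}=-\sum_w k_{uw},
\label{eq:cgf}
\end{equation}
with $\W_{uw}=0$ for unlinked pairs. The function $\psi_N$ is convex, vanishes at
$\lambda=0$, and is symmetric about $\lambda=1/2$. Trajectories weighted by
$e^{-\lambda\omega}$ have mean entropy production rate
$\langle\sigma\rangle_\lambda=-\psi_N'$, and spend a fraction
$p_N(u)=\partial\psi_N/\partial\W_{uu}$ of their time in state $u$. By a dynamic
phase transition we mean a point at which $\psi=\lim_{N\to\infty}\psi_N$ is not
analytic.

Our results involve two finite matrices. The first is the $m\times m$ Bloch
matrix of the symmetric network,
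\begin{equation}
M(\lambda,q)_{\bar u\bar w}=\sum_{n_w}\W^\ts_{uw}\,e^{q\cdot(n_w-n_u)},\qquad
\Lambda(\lambda,q)=\mu[M(\lambda,q)].
\end{equation}
It gives the generating function of that network, its drift velocity, and a
threshold for binding,
\begin{equation}
\psi^\ts(\lambda)=\Lambda(\lambda,0),\qquad
v(\lambda)=\nabla_q\Lambda(\lambda,0),\qquad
E_0(\lambda)=\min_{q\in\mathbb{R}^d}\Lambda(\lambda,q).
\end{equation}
We call the network \emph{driven} if its mean entropy production rate
$\bar\sigma=-{\psi^\ts}'(0)$ is positive. By convexity and symmetry, $\psi^\ts$
is then negative on $(0,1)$ and positive outside $[0,1]$. A network with a net
current, $v(0)\neq0$, is always driven.

The second matrix describes the defect. Choose a finite set of states $D$ such
that $V=\W-\W^\ts$ vanishes outside $D\times D$. For $E>E_0$ let
\begin{equation}
G(E,\lambda)=\int_0^\infty dt\,e^{-Et}e^{t\W^\ts}
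\end{equation}
be the Green's function of the infinite symmetric network, and let $g$ be its
$D\times D$ block. Define
\begin{equation}
F=V-g^{-1},\qquad f(E,\lambda)=\mu[F],\qquad
\beta(\lambda)=f(\psi^\ts(\lambda),\lambda).
\label{eq:beta}
\end{equation}
We show below that $f$ decreases strictly with $E$ and extends continuously to
$E=E_0$. Let $\psi^\loc(\lambda)$ be the root of $f(E,\lambda)=0$ with $E>E_0$,
and set $\psi^\loc=E_0$ if there is no such root. We now state four results, and
then derive them in the same order.

(i) For every network, every defect, and every real $\lambda$,
\begin{equation}
\psi(\lambda)=\max\{\psi^\ts(\lambda),\psi^\loc(\lambda)\},
\label{eq:limit}
\end{equation}
and $\psi>\psi^\ts$ exactly where $\beta>0$. There the trajectories are
localized: $p_N$ converges to a probability distribution $p$ that decays
exponentially away from the defect. Where $\beta<0$, $p_N(u)\to0$ for every $u$.

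(ii) If $v(0)\neq0$, a transition occurs if and only if $\beta$ is positive
somewhere. For $d\le2$ it is sufficient that
\begin{equation}
\phi^\T V(\tfrac12)\,\phi\ge0\quad\text{and}\quad V(\tfrac12)\,\phi\neq0,
\label{eq:sufficient}
\end{equation}
where $\phi$ is the positive periodic eigenvector of $\W^\ts(1/2)$. A
particularly simple defect is a \emph{trap}, which multiplies the lifetime of one
state $o$ by $\theta$, that is, divides all its exit rates by $\theta$. In any
driven network, with or without a net current, a trap with $\theta>1$ causes a
transition if and only if
\begin{equation}
(\theta-1)\sup_{0<\lambda<1}|\psi^\ts(\lambda)|\;G_{oo}(\psi^\ts(\lambda),\lambda)>1 .
\label{eq:trap}
\end{equation}
The supremum is infinite for $d\le2$ and finite for $d\ge3$. Finally, when
$v(0)\ne0$, transitions are generically first order in the following sense. Take
any defect and in addition multiply the lifetime of one state by $\theta>0$. For
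all but countably many $\theta$, every singularity $\lambda^*$ of $\psi$ is a
\emph{regular cusp}. By this we mean that $v(\lambda^*)\neq0$, and that
$\psi^\ts$ and $\psi^\loc$ are analytic at $\lambda^*$ and cross there with
different slopes, $-\sigma^\ts$ and $-\sigma^\loc$. The Legendre transform of
$\psi$ then has a tie line between $\sigma^\loc$ and $\sigma^\ts$.

(iii) For $d=1$, all regular cusps are rounded in the same way. Orient the ring
so that $v=v(\lambda^*)>0$, and put $\Delta\sigma=\sigma^\ts-\sigma^\loc$. There
is a constant $c>0$, given in Eq.~\eqref{eq:c}, such that
\begin{equation}
\psi_N=\psi^\loc+\frac{v}{N}\,Y+\Ord\!\left(\frac{\ln^3N}{N^2}\right),\qquad
Ye^{Y}=\frac{cN}{v}\exp\!\left[\frac Nv\left(\psi^\ts-\psi^\loc\right)\right].
\label{eq:scaling}
\end{equation}
This holds uniformly for $|\lambda-\lambda^*|\le K\ln N/N$, with $K$ any
constant. Thus $Y$ is given by the principal branch of Lambert's function. In the
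same window, up to errors $\Ord(\ln^3N/N)$,
\begin{equation}
p_N(u)=\frac{p(u)}{1+Y},\qquad
\langle\sigma\rangle_\lambda=\frac{\sigma^\loc+Y\sigma^\ts}{1+Y},\qquad
\frac{\psi_N''}{N}=\frac{\Delta\sigma^2}{v}\,\frac{Y}{(1+Y)^3},
\label{eq:observables}
\end{equation}
where $p$ is the limit at $\lambda^*$ of the localized distribution.

(iv) Take any driven network in any dimension. Instead of inserting a defect,
multiply the lifetime of every state by an independent, identically distributed
factor $\theta_u$. Let the support of its distribution have endpoints
$0<\theta_-<\theta_+<\infty$. Then, almost surely,
\begin{equation}
\lim_{N\to\infty}\psi_N(\lambda)=E_0(\lambda)/\theta_+
\label{eq:disorder}
\end{equation}
on a nonrandom open interval around $\lambda=1/2$. Moreover, almost surely every
subsequential limit of $\psi_N$ has a singularity, however narrow the
distribution is. If $v(0)\neq0$, there is one in $(0,1/2)$.

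The derivations rely on the Perron--Frobenius theorem~\cite{Seneta}. If $A$ is
irreducible with nonnegative off-diagonal elements, then $\mu[A]$ is a simple
eigenvalue with positive left and right eigenvectors, and all other eigenvalues
have smaller real part. It is analytic and strictly increasing in each element,
and convex in the diagonal elements. Pairing with the left eigenvector gives a
\emph{sign test}. If $y>0$ and $Ay\ge0$, then $\mu[A]\ge0$, with equality only
if $Ay=0$; likewise $Ay\le0$ gives $\mu[A]\le0$, with the same equality case. In
particular, multiplying $A$ on either side by a positive diagonal matrix
preserves the sign of $\mu$.

We begin with the symmetric network. Let $r$ and $l$ be the positive right and
left eigenvectors of $M(\lambda,q)$, with $l\cdot r=1$, and put
$R_u=r_{\bar u}e^{q\cdot n_u}$ and $L_u=l_{\bar u}e^{-q\cdot n_u}$. Since
$\W^\ts R=\Lambda R$, the matrix $R_u^{-1}(\W^\ts-\Lambda)_{uw}R_w$ generates an
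\emph{auxiliary walk}~\cite{Chetrite2015} with periodic rates
$\tilde k_{uw}=\W^\ts_{uw}R_w/R_u$ and escape rates $\tilde k_u$. Differentiate
$\W^\ts_{uu}+\sum_w\tilde k_{uw}=\Lambda$ twice along a direction $e$ in $q$, and
average over a cell with the stationary weights $l_{\bar u}r_{\bar u}$. The
second derivatives of $\ln R$ are periodic and cancel. The Hessian
$C=\nabla_q\nabla_q\Lambda$ therefore obeys
\begin{equation}
e\cdot Ce=\sum_{u\in\text{cell}}\sum_w l_{\bar u}r_{\bar u}\,\tilde k_{uw}
(\chi_w-\chi_u)^2,\qquad \chi=e\cdot\nabla_q\ln R .
\end{equation}
This is positive, because $\chi$ is unbounded and the network is connected.
Connectivity also gives paths from $u$ to each of its translates, so
$e^{\Lambda}\ge(e^M)_{\bar u\bar u}\to\infty$ as $|q|\to\infty$. Hence $\Lambda$
has a unique minimizer $q_0(\lambda)$, both $q_0$ and $E_0$ are analytic, and
$E_0=\psi^\ts$ exactly when $v=0$. Because $M(\lambda,q)^\T=M(1-\lambda,-q)$, we
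have $q_0(1/2)=0$.

Next, for real $z\notin2\pi\mathbb{Z}^d$, every eigenvalue of $M(\lambda,q+iz)$
has real part below $\Lambda(\lambda,q)$. To see this, suppose
$M(\lambda,q+iz)y=\nu y$ with $\mathrm{Re}\,\nu\ge\Lambda$. The function
$H_u=e^{iz\cdot n_u}y_{\bar u}/r_{\bar u}$ satisfies
$\sum_w\tilde k_{uw}H_w=(\tilde k_u+\nu-\Lambda)H_u$. At a maximum of the periodic
function $|H|$, the triangle inequality forces $\nu=\Lambda$ and $H_w=H_u$ for
all neighbors $w$. By connectivity $H$ is constant, so $z\in2\pi\mathbb{Z}^d$.

It follows that the Fourier integral for $e^{t\W^\ts}$, taken at $q=q_0$, is
dominated by $z=0$. For fixed $u,w$ and $t\to\infty$, Laplace's method gives
\begin{equation}
(e^{t\W^\ts})_{uw}=\frac{R_uL_w\,e^{tE_0}}{\sqrt{(2\pi t)^d\det C}}\,[1+o(1)],
\label{eq:llt}
\end{equation}
locally uniformly in $\lambda$. For $d\ge3$, $G$ is therefore finite and jointly
continuous down to $E=E_0$. For $d\le2$ it diverges there, and the auxiliary walk
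at $q_0$ is recurrent. For any real $q$ with $\Lambda(\lambda,q)<E$ we also have
\begin{align}
G_{uw}&=\int_{[-\pi,\pi]^d}\frac{d^dz}{(2\pi)^d}\,e^{-(q+iz)\cdot(n_w-n_u)}
\left[E-M(\lambda,q+iz)\right]^{-1}_{\bar u\bar w},\label{eq:fourier}\\
G_{uw}&\le\frac{R_u/R_w}{E-\Lambda(\lambda,q)}.\label{eq:decay}
\end{align}
The first formula shows that $G$ is analytic in $(E,\lambda)$ for $E>E_0$. The
second follows from $GR=R/(E-\Lambda)$.

We now introduce the defect, using the Green's function method familiar from
impurity levels in crystals~\cite{Koster1954}. Let $B$ be the complement of $D$,
and let $G^B$, with $0\le G^B\le G$, be the Green's function of paths confined to
$B$. After conjugation by $R$, both $E-\W^\ts$ and its $B\times B$ block are
invertible on bounded sequences. Block inversion gives
\begin{equation}
F=\W_{DD}-E+\W_{DB}\,G^B\,\W_{BD}.
\label{eq:schur}
\end{equation}
Thus $F$ has nonnegative off-diagonal elements, and it is irreducible because the
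network with its defect is connected. Since $\partial_EG^B=-(G^B)^2$, we have
$\partial_Ef\le-1$.

To reach $E=E_0$, let $X_t$ be the auxiliary walk at $q_0$, and let $T$ be the
time at which it first enters $D$. For $u\in B$ and $w\in D$,
\begin{equation}
(G^B\W_{BD})_{uw}\,\frac{R_w}{R_u}
=\left\langle e^{-(E-E_0)T};\ T<\infty,\ X_T=w\right\rangle_u .
\label{eq:hitting}
\end{equation}
So $F$ stays bounded as $E\downarrow E_0$. It is also jointly continuous on
$E\ge E_0(\lambda)$. For $d\ge3$ this holds because $g$ is continuous and
$g^{-1}$ is bounded. For $d\le2$, the probability that $T>t$ is continuous in
$\lambda$ and decreases to zero by recurrence. By Dini's theorem it does so
locally uniformly, which makes Eq.~\eqref{eq:hitting} continuous. Hence $\beta$
is continuous, and $\beta>0$ is equivalent to $\psi^\loc>\psi^\ts$.

On the finite network the same elimination applies for $E>\psi^\ts$. The block
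$g$ is replaced by a sum over periodic images,
\begin{equation}
(g_N)_{uw}=\sum_{j\in\mathbb{Z}^d}G_{u,w+Nj},\qquad f_N=\mu[V-g_N^{-1}].
\label{eq:images}
\end{equation}
Extend the positive eigenvector $b$ of $V-g_N^{-1}$ to the other states by
$(E-\W_{BB})^{-1}\W_{BD}b$. The extension is positive, and $(\W-E)b$ equals
$f_Nb$ on $D$ and zero elsewhere. The sign test gives
\begin{equation}
\operatorname{sign}f_N(E,\lambda)=\operatorname{sign}[\psi_N(\lambda)-E],\qquad
E>\psi^\ts(\lambda).
\label{eq:sign}
\end{equation}
For such $E$, Eq.~\eqref{eq:decay} holds for all $q$ in a ball around the origin.
So $G$ decays exponentially in every direction, and $f_N\to f$.
Equation~\eqref{eq:sign} now proves Eq.~\eqref{eq:limit} when
$\psi^\loc>\psi^\ts$, and gives $\limsup\psi_N\le\psi^\ts$ otherwise.

For the matching lower bound we use the standard functional of densities and
flows~\cite{Maes2008}. Let $\rho$ be a positive probability distribution, and let
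$J_{uw}\ge0$ be a flow on the links with equal inflow and outflow at each state.
Then
\begin{equation}
\psi_N\ge\sum_u\rho_u\W_{uu}
+\sum_{u\neq w}J_{uw}\left[1+\ln\frac{\rho_u\W_{uw}}{J_{uw}}\right].
\label{eq:variational}
\end{equation}
Indeed, $\psi_N=\sum_{u,w}\rho_u\W_{uw}y_w/y_u$, with $y$ the positive
eigenvector of $\W$. Apply $x\ge J+J\ln(x/J)$ to each off-diagonal term. The
terms $J_{uw}\ln(y_w/y_u)$ sum to zero, which leaves
Eq.~\eqref{eq:variational}. Now choose $\rho_u=L_uR_u/N^d$ and
$J_{uw}=L_u\W^\ts_{uw}R_w/N^d$ at $q=0$. Without the defect, the right side
equals $\psi^\ts$. With the defect, reroute the flow on each removed link along a
fixed finite detour. Only a bounded number of terms change, each by
$\Ord(N^{-d})$. Hence $\psi_N\ge\psi^\ts-\Ord(N^{-d})$, and
Eq.~\eqref{eq:limit} follows.

To find the occupation of a state $u$, include it in $D$. Enlarging $D$ does not
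change the sign of $f$, since states can be eliminated in stages. The proof of
Eq.~\eqref{eq:limit} is unchanged if a field $\epsilon$ is added to $\W_{uu}$.
Since $\psi_N$ is convex in $\epsilon$, $p_N(u)$ converges to
$\partial_\epsilon\psi$ wherever that derivative exists. For $\beta<0$ the
derivative is zero. For $\beta>0$, let $a$ and $b$ be the positive left and right
null vectors of $F(\psi^\loc,\lambda)$. Extend them to $B$ by
$a^\T\W_{DB}G^B$ and $G^B\W_{BD}b$; up to normalization, the extended vectors do
not depend on $D$. Differentiating $f=0$ with the help of Eq.~\eqref{eq:schur}
gives
\begin{equation}
p(u)=\partial_\epsilon\psi^\loc=\frac{a_ub_u}{Z},\qquad
Z=\sum_{w\in D\cup B}a_wb_w=-a^\T(\partial_EF)\,b .
\label{eq:p}
\end{equation}
By Eq.~\eqref{eq:decay}, $b_u=\Ord(e^{q\cdot n_u})$ and
$a_u=\Ord(e^{-q'\cdot n_u})$ for all $q,q'$ near $q_0$. The product therefore
decays exponentially, which completes the proof of (i).

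We turn to (ii). Suppose $v(0)\neq0$, so that $E_0(0)<0=\psi^\ts(0)$. At
$\lambda=0$ the rows of $V$ sum to zero, and so
$F(0,0)\mathbf{1}=-g^{-1}\mathbf{1}\neq0$. By Eq.~\eqref{eq:schur}, component $u$
of this vector is minus the rate at which the unbiased walk leaves $u$ for $B$
and never returns to $D$. The sign test gives $\beta(0)<0$, and symmetry gives
$\beta(1)<0$. Thus $\psi=\psi^\ts$ near $\lambda=0$. Since $\psi^\ts$ is analytic,
$\psi$ is analytic if and only if it equals $\psi^\ts$ everywhere. This is the
stated criterion.

At $\lambda=1/2$ we have $q_0=0$, $\psi^\ts=E_0$, and $R=\phi$, and the matrix
$F$ is symmetric. For $d\le2$, recurrence and Eq.~\eqref{eq:hitting} show that
$G^B\W_{BD}\phi=\phi$ on $B$. Equation~\eqref{eq:schur} then gives
$F\phi=V\phi$. By the Rayleigh principle,
$\beta(1/2)\ge\phi^\T V\phi/\sum_{u\in D}\phi_u^2$, with equality only if $\phi$
is an eigenvector of $F$. Condition~\eqref{eq:sufficient} therefore implies
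$\beta(1/2)>0$. The mechanism is the binding by arbitrarily weak attraction in
low dimensions, known for Schr\"odinger operators~\cite{Simon1976} and periodic
diffusions~\cite{Pinsky1995}. It is available in every network because the
fluctuation symmetry forces the drift to vanish at $\lambda=1/2$.

To treat traps, let the lifetimes be multiplied by the elements of a positive
diagonal matrix $\Theta$. By Eq.~\eqref{eq:cgf}, the new tilted operator
$\W^\Theta$ obeys
\begin{equation}
\W^\Theta-E=\Theta^{\lambda-1}\,(\W-E\Theta)\,\Theta^{-\lambda}.
\label{eq:timechange}
\end{equation}
For a single trap, include $o$ and its neighbors in $D$. The new function $f$
then has the same sign as
\begin{equation}
\hat f(E,\lambda,\theta)=\mu\left[F-E(\theta-1)P_o\right],
\label{eq:fhat}
\end{equation}
where $P_o$ projects onto $o$ and $F$ is evaluated without the trap. If there is
no other defect, $F=-g^{-1}$. The function $\mu[-g^{-1}+\gamma P_o]$ is negative
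at $\gamma=0$, by the sign test with $y=g\mathbf{1}$, and it increases without
bound. It can vanish only where the determinant does, namely at
$\gamma G_{oo}=1$. Thus $\hat f>0$ if and only if
\begin{equation}
-E(\theta-1)\,G_{oo}(E,\lambda)>1 .
\label{eq:trapbound}
\end{equation}
For $\theta>1$ this requires $E<0$, so $\psi=\psi^\ts$ outside $(0,1)$. A
transition therefore occurs exactly when Eq.~\eqref{eq:trapbound} holds for some
$\lambda\in(0,1)$ and some $E>\psi^\ts(\lambda)$. The left side decreases with
$E$ for $E<0$, which gives Eq.~\eqref{eq:trap}. By Eq.~\eqref{eq:llt}, the
quantity in the supremum is bounded for $d\ge3$ and is infinite at $\lambda=1/2$
for $d\le2$.

Equation~\eqref{eq:fhat} also gives the generic order. Let $v(0)\neq0$, allow any
additional defect, and put
$\hat\beta(\lambda,\theta)=\hat f(\psi^\ts(\lambda),\lambda,\theta)$.
Singularities occur only at zeros of $\hat\beta$, because $\psi^\loc$ is analytic
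wherever it exceeds $E_0$. These zeros avoid $\lambda=0$ and $1$, so
$\psi^\ts\neq0$ there and $\partial_\theta\hat\beta$ has a fixed nonzero sign.
Each $\lambda$ is thus a zero for at most one value $\theta(\lambda)$. The zeros
of the analytic function $v$ are isolated, so they account for countably many
values of $\theta$. Away from them $\psi^\ts>E_0$, and $\hat\beta$ is analytic.
There the implicit function theorem makes $\theta(\lambda)$ analytic on an open
set, so it has countably many critical values. For all remaining $\theta$, every
zero has $v\ne0$ and
\begin{equation}
0\neq\partial_\lambda\hat\beta
=\partial_E\hat f\;\frac{d}{d\lambda}\left(\psi^\ts-\psi^\loc\right),
\end{equation}
where we used $\hat f(\psi^\loc(\lambda),\lambda,\theta)=0$. Each such zero is a
regular cusp, which proves (ii).

The assumption of a net current cannot be dropped from this last statement.
Consider a driven chain with $v\equiv0$, such as a mirror-symmetric chain of
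driven loops, and insert a trap with $\theta>1$. Equation~\eqref{eq:llt} gives
$G_{oo}\sim l_{\bar o}r_{\bar o}/\sqrt{2C(E-E_0)}$. Imposing equality in
Eq.~\eqref{eq:trapbound} yields
$\psi-\psi^\ts\sim[(\theta-1)l_{\bar o}r_{\bar o}\bar\sigma\lambda]^2/2C$ as
$\lambda\downarrow0$, whereas $\psi=\psi^\ts$ for $\lambda\le0$. This transition
is continuous, and it occurs in the unbiased dynamics.

We now derive (iii). Let $d=1$ and
$E^*=\psi^\ts(\lambda^*)=\psi^\loc(\lambda^*)$. We showed above that, modulo
$2\pi i$, the function $\det[E^*-M(\lambda^*,q)]$ vanishes on the imaginary axis
only at $q=0$. That zero is simple because $v>0$. Choose $\delta>0$ so small that
there is no other zero with $|\mathrm{Re}\,q|\le\delta$ and
$\Lambda(\lambda^*,-\delta)<E^*$. For complex $(E,\lambda)$ near
$(E^*,\lambda^*)$, the zero moves to the solution $\kappa$ of
$\Lambda(\lambda,\kappa)=E$,
\begin{equation}
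\kappa=\frac{E-\psi^\ts(\lambda)}{v}\,[1+\Ord(\varepsilon)],\qquad
\varepsilon=|E-E^*|+|\lambda-\lambda^*|.
\label{eq:kappa}
\end{equation}
Equation~\eqref{eq:fourier} with $q=-\delta$ continues $G$ to these complex
values. It shows that $G_{uw}=\Ord(e^{-\delta|n_w-n_u|})$ for $n_w<n_u$. For
$n_w>n_u$ we shift the contour to $q=+\delta$ and collect the residue,
\begin{equation}
G_{uw}=\frac{R_uL_w}{\partial_q\Lambda}+\Ord(e^{-\delta(n_w-n_u)}),
\label{eq:far}
\end{equation}
with $R$, $L$, and $\partial_q\Lambda$ evaluated at $q=\kappa$. When
$\mathrm{Re}\,\kappa>0$, the images in Eq.~\eqref{eq:images} sum to
\begin{equation}
g_N=g+\zeta\,\frac{RL^\T}{\partial_q\Lambda}+\Ord(e^{-\delta N}),\qquad
\zeta=\frac{1}{e^{N\kappa}-1}.
\end{equation}
However complicated the cell, closing the ring is a perturbation of rank one, up
to exponentially small terms.

Let $a$, $b$, and $Z$ be as in Eq.~\eqref{eq:p}, evaluated at $\lambda^*$ and
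normalized by $\sum_{u\in D}a_ub_u=1$. For small $\zeta$, analytic perturbation
theory for the simple eigenvalue $f$ gives
\begin{equation}
-\frac{f_N}{Z}=(E-\psi^\loc)[1+\Ord(\varepsilon)]
-c\,\zeta\,[1+\Ord(\varepsilon+|\zeta|)]+\Ord(e^{-\delta N}),
\label{eq:secular}
\end{equation}
where
\begin{equation}
c=\frac{(a^\T g^{-1}R)\,(L^\T g^{-1}b)}{vZ}
\label{eq:c}
\end{equation}
is evaluated at $(E^*,\lambda^*)$, with $q=0$ and all vectors restricted to $D$.
This constant is strictly positive. Indeed, splitting paths at their last visit
to $D$ gives $g^{-1}G_{Dw}=\W_{DB}G^B_{Bw}\ge0$ for $w\in B$. Letting
$n_w\to\infty$ in Eq.~\eqref{eq:far} shows that $g^{-1}R\ge0$. Splitting at the
first visit, for a path that starts far upstream, likewise gives
$L^\T g^{-1}\ge0$. Neither vector vanishes, and $a$ and $b$ are positive.

To solve Eq.~\eqref{eq:secular}, put
\begin{equation}
s=\ln\frac{cN}{v}+\frac Nv\left(\psi^\ts-\psi^\loc\right),\qquad
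Y+\ln Y=s,\qquad E=\psi^\loc+\frac vN\,(Y+\eta).
\end{equation}
Let $|\eta|\le1/2$, and let $\lambda$ be complex, with
$|\lambda-\lambda^*|=\Ord(\ln N/N)$ and $|\mathrm{Im}\,s|\le1$. Then $Y(s)$ is
analytic, $Y=\Ord(\ln N)$, and $\varepsilon=\Ord(\ln N/N)$. The two terms in
$\mathrm{Im}\,Y+\arg Y=\mathrm{Im}\,s$ have the same sign, so $|\arg Y|\le1$ and
$|1+Y|\ge\max\{1,|Y|\}$. Equation~\eqref{eq:kappa} becomes
\begin{equation}
N\kappa=\eta+\ln\frac{cN}{vY}+\Ord\!\left(\frac{\ln^2N}{N}\right).
\end{equation}
Hence $\mathrm{Re}\,\kappa>0$ and $\zeta=\Ord(\ln N/N)$, as required.
Equation~\eqref{eq:secular} now reads
\begin{equation}
-\frac{Nf_N}{vZ}=\eta+Y(1-e^{-\eta})+\Ord\!\left(\frac{\ln^3N}{N}\right).
\end{equation}
The explicit terms differ from $(1+Y)\eta$ by at most $|1+Y||\eta|/3$. By
Rouch\'e's theorem, for large $N$ there is exactly one root in $|\eta|\le1/2$. It
is $\Ord(\ln^3N/N)$ and analytic in $\lambda$. For real $\lambda$ it is real by
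uniqueness, and it has $E>\psi^\ts$ because $\kappa>0$.
Equation~\eqref{eq:sign} identifies this $E$ with $\psi_N$, which proves
Eq.~\eqref{eq:scaling}.

The estimate holds on complex disks of radius proportional to $1/N$ around each
real $\lambda$ in the window. It also holds when a complex field $\epsilon$ of
that size is added to $\W_{uu}$, with $\psi^\loc$ shifted accordingly. By
Cauchy's formula, each derivative in $\lambda$ or $\epsilon$ multiplies the error
by $\Ord(N)$. Differentiating with $dY/ds=Y/(1+Y)$ gives
Eq.~\eqref{eq:observables} and completes the proof of (iii).

The function $Y/(1+Y)^3$ is largest at $Y=1/2$. Within the window, taken with
$K>v/|\Delta\sigma|$, the variance $\psi_N''$ therefore peaks where the localized
phase has weight $1/(1+Y)\to2/3$. The height and position of the peak are
\begin{equation}
\psi_N''\sim\frac{4}{27}\,\frac{N\Delta\sigma^2}{v},\qquad
\lambda_N=\lambda^*+\frac{v}{N\Delta\sigma}
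\left[\ln\frac{2cN}{v}-\frac12+o(1)\right].
\label{eq:peak}
\end{equation}
The shift exceeds the width of the peak by a factor of order $\ln N$. The bias
$\lambda^*$ has been described as giving the two phases equal
weight~\cite{GVG,MV2016}. In fact $Y\sim\ln N$ there, so the localized weight
vanishes as $1/\ln N$. The scaling function also differs from the square-root
form that describes random switching between two
phases~\cite{Nemoto2017,Stuhrmann2023}. The difference has a simple
interpretation: a walker that leaves the defect comes back after a lap of nearly
fixed duration $N/v$.

As an example, take the ring of Ref.~\cite{VGG}, with forward rate $x>1$,
backward rate $1$, and one link with rate $h$ in both directions. Here $\phi=1$
and $\phi^\T V\phi=(\sqrt x-1)^2$, so Eq.~\eqref{eq:sufficient} holds for every
$h>0$. Let $D$ consist of the two ends of the link, and write
$E+1+x=\xi+x/\xi$ with $\xi>\sqrt x$. Each half-line contributes $x/\xi$ to
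Eq.~\eqref{eq:schur}, so that
\begin{equation}
F=\begin{pmatrix}x-h-\xi&h\\h&1-h-\xi\end{pmatrix},\qquad
g^{-1}=\begin{pmatrix}\xi&-x^{1-\lambda}\\-x^{\lambda}&\xi\end{pmatrix}.
\end{equation}
The condition $f=0$ gives $\xi=(1+x-2h+S)/2$, with $S=\sqrt{(x-1)^2+4h^2}$. The
branches cross at $x^{1-\lambda^*}=\xi$, which is the value found perturbatively
in Ref.~\cite{VGG}. At this point $v=\xi-x/\xi$, $g^{-1}R=(0,v)^\T$,
$L^\T g^{-1}=(v,0)$, $Z=\xi/v$, and $a_2b_1=h/S$. The remaining constants in
Eqs.~\eqref{eq:scaling} and~\eqref{eq:peak} are therefore
\begin{equation}
\Delta\sigma=v\ln x,\qquad c=\frac{hv^2}{\xi S}.
\end{equation}

It remains to prove (iv). Equation~\eqref{eq:timechange} turns random lifetimes
into a random potential. We then use the idea, known from walks in random
potentials~\cite{Sznitman1998,Zerner1998,Flury2007}, that a weak drift cannot pay
for a long crossing. Large deviations of the velocity of one-dimensional walks
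with random holding times were obtained in Ref.~\cite{Dembo2004}.

We first claim that, almost surely, for all $\lambda$ and for both signs,
\begin{equation}
\liminf_{N\to\infty}\psi_N(\lambda)\ge E_0(\lambda)/\theta_\pm .
\label{eq:rare}
\end{equation}
Let $\W_\ell$ be the restriction of $\W^\ts$ to a cube of side $\ell$ centered on
a state $o$. Then $(e^{t\W_\ell})_{oo}\le e^{t\mu[\W_\ell]}$, and $\mu[\W_\ell]$
is nondecreasing in $\ell$. Letting $\ell\to\infty$ and comparing with
Eq.~\eqref{eq:llt} gives $\lim_\ell\mu[\W_\ell]\ge E_0$. Now fix $\ell$ and a
tolerance. The probability that no cube of side $\ell$ has all its $\theta_u$
within that tolerance of $\theta_\pm$ is exponentially small in $N^d$. Almost
surely, such a cube exists for all large $N$. By Eq.~\eqref{eq:timechange},
$\W^\Theta$ is similar to $\Theta^{-1}\W^\ts$, and restricting this matrix to the
cube cannot raise $\mu$. Sending the tolerance to zero and then $\ell\to\infty$
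proves Eq.~\eqref{eq:rare}.

For the upper bound, fix $\lambda$ near $1/2$, so that $E=E_0/\theta_+$ is
negative. Then $\W^\ts-E\Theta=\W^\ts-E_0-U$, with the potential
$U_u=|E|(\theta_+-\theta_u)\ge0$. Suppose that $\psi_N\ge E$. By
Eq.~\eqref{eq:timechange}, there is a vector $y>0$ on the finite network with
$(\W^\ts-E_0-U)y\ge0$. Extend $y$ and $U$ periodically. For the auxiliary walk at
$q_0$, the process $e^{-\int_0^tU(X_{t'})dt'}\,y_{X_t}/R_{X_t}$ is then a
submartingale. Start it at a state $u$ where $y$ is largest, and stop it at the
time $T_N$ when some coordinate has first changed by $N/3$ cells or more. For
large $N$ this gives
\begin{equation}
1\le K'\,e^{N|q_0|_1}\,Q_u,\qquad
Q_u=\left\langle e^{-\int_0^{T_N}U(X_t)\,dt}\right\rangle_u ,
\label{eq:crossing}
\end{equation}
where $|q_0|_1$ is the sum of the absolute values of the components of $q_0$, and
$K'$ is independent of $N$.

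Because hops have finite range, the walk visits at least $\alpha N$ distinct
states before $T_N$, for some $\alpha>0$. These states are also distinct on the
finite network, so their potentials are independent. Condition on the sequence of
states visited, and keep only the first sojourn in each. State $w$ then
contributes the factor $\tilde k_w/(\tilde k_w+U_w)$. Its disorder average is at
most some $\varrho<1$, uniformly for $\lambda$ near $1/2$. Hence, for each fixed
$u$, the disorder average of $Q_u$ is at most $\varrho^{\alpha N}$. By Markov's
inequality, the probability that $\max_uQ_u>\varrho^{\alpha N/2}$ is at most
$mN^d\varrho^{\alpha N/2}$, which is summable. Almost surely, then,
Eq.~\eqref{eq:crossing} fails for all large $N$ whenever
$|q_0(\lambda)|_1<(\alpha/2)\ln(1/\varrho)$. Since $q_0(1/2)=0$, this condition
holds on an interval around $1/2$. Together with Eq.~\eqref{eq:rare}, it proves
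Eq.~\eqref{eq:disorder} on a countable dense subset of that interval, and
convexity extends it to the whole interval.

The functions $\psi_N$ are convex and bounded uniformly in $N$ on compact sets,
so they have convergent subsequences. Suppose that a limit $\psi$ were analytic
on the real line. By Eq.~\eqref{eq:disorder} it would equal $E_0/\theta_+$
everywhere. Since $\psi(0)=0$ and $\psi(1/2)<0$, convexity would give $E_0>0$ for
$\lambda<0$. There $E_0/\theta_+<E_0/\theta_-$, contradicting
Eq.~\eqref{eq:rare}. If $v(0)\neq0$, then $E_0(0)<0=\psi(0)$, so analyticity must
already fail within $(0,1/2)$. This proves (iv).

In conclusion, the transition found for one heterogeneous link on a ring is a
general property of periodic networks out of equilibrium. With a net current, its
existence and location follow from a finite matrix attached to the defect. In one
and two dimensions, broken detailed balance and a single trap of any depth are
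enough to produce it. On rings, the rounding of a regular cusp depends on the
network only through the constants $v$, $\Delta\sigma$, and $c$. Two questions
remain open. We have not derived the finite-size form for $d\ge2$, where a walker
can miss the defect after a lap. For disordered networks we have proved that a
singularity exists, but we have not determined its order or shown that $\psi_N$
converges outside the interval where Eq.~\eqref{eq:disorder} holds.

\end{document}
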